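\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\En}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf An elementary proof of the polynomial growth harmonic function theorem on semiplanar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua, Jost and Liu proved that on a semiplanar graph with nonnegative combinatorial curvature, the harmonic functions of growth order at most $d\geq1$ form a space of dimension at most $Cd^2$, with $C$ absolute. Hua and Jost improved the bound to $Cd$. We give a short, self-contained proof of the linear bound from one area estimate and the Cauchy--Schwarz inequality along cycles. We also recover parabolicity and the Liouville theorem for graphs with a face of degree at least $43$.
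\end{abstract}

\section{Introduction}

This paper concerns harmonic functions of polynomial growth on infinite semiplanar graphs with nonnegative curvature. The known dimension estimates transfer to such graphs a theory designed for manifolds of any dimension. We show that in dimension two much less is needed. On the universal cover, every ball is surrounded by a nearby cycle, and quadratic volume growth makes these cycles short on average. A harmonic function which vanishes at evenly spaced points of a short cycle must gain energy across it. A large space of harmonic functions contains many such functions for each cycle, so it cannot grow slowly.

We turn to the precise statements. The combinatorial curvature of a semiplanar graph $G=(V,E,F)$ at a vertex $x$ of degree $d_x$ is
$$\Phi(x)=1-\frac{d_x}{2}+\sum_{\sigma\ni x}\frac1{\deg(\sigma)},$$
where $\sigma$ runs over the faces at $x$; see \cite{St,H,DM,CC}. We write $\Sec(G)\geq0$ if $\Phi\geq0$ everywhere, and put $D=\sup_{\sigma\in F}\deg(\sigma)$. Fix a vertex $p$, let $d^G$ be the graph distance, and set
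$$B_R=\{x\in V:d^G(p,x)\leq R\},\qquad |B_R|=\sum_{x\in B_R}d_x,\qquad \alpha(G)=\limsup_{R\to\infty}\frac{|B_R|}{R^2}.$$
The Laplacian is $Lu(x)=d_x^{-1}\sum_{y\sim x}(u(y)-u(x))$. For $d\geq 0$, the space $H^d(G)$ consists of the functions with $Lu=0$ and $|u(x)|\leq C_u(1+d^G(p,x))^d$. Neither $\alpha(G)$ nor $H^d(G)$ depends on $p$.

For manifolds with nonnegative Ricci curvature, Yau's conjecture that the corresponding space has finite dimension was proved by Colding and Minicozzi \cite{CM}, and Li \cite{L} gave a proof by the mean value inequality. Delmotte \cite{D} treated graphs which satisfy volume doubling and the Poincar\'e inequality. Hua, Jost and Liu \cite{HJL} derived these two properties for $\Sec(G)\geq0$ from their counterparts on Alexandrov spaces, and obtained $\dim H^d(G)\leq Cd^2$ through Moser iteration. To make $C$ independent of $D$, they classified the graphs with $D\geq43$ by the Gauss--Bonnet formula of \cite{DM,CC}, and proved a separate Liouville theorem for them, modelled on Sormani \cite{So}. Hua and Jost \cite{HJ} reached the optimal order $Cd$ by adding a mean value inequality for functions extended to the faces. He and Hua \cite{HH} simplified the extension step; their method still starts from volume doubling and the Poincar\'e inequality.

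None of these results is used below. Firstly, we prove directly the little that we need from the curvature condition.

\begin{theorem}\label{VOL}
Let $G$ be a semiplanar graph with $\Sec(G)\geq0$. Then $D<\infty$ and $\alpha(G)\leq24$. If $D\geq43$, then $\alpha(G)=0$.
\end{theorem}

Secondly, we prove a dimension estimate in the plane which assumes no curvature bound, volume doubling or Poincar\'e inequality.

\begin{theorem}\label{PLANE}
Let $G$ be a semiplanar graph whose surface is homeomorphic to $\mathbb R^2$. Suppose that $d_x\leq6$ for all $x$, and that $D$ and $\alpha(G)$ are finite. Then for all $d\geq0$,
$$\dim H^d(G)\leq 1+12\,\alpha(G)D^2(d+1).$$
\end{theorem}

Finally, we apply both theorems to the universal cover. This gives the main theorem of \cite{HJL}, in the stronger form of \cite{HJ}.

\begin{theorem}\label{MAIN}
There is an absolute constant $C$ such that every semiplanar graph $G$ with $\Sec(G)\geq0$ satisfies
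$$\dim H^d(G)\leq Cd\qquad\text{for all }d\geq1.$$
If $D\geq43$, then $\dim H^d(G)=1$ for all $d\geq0$.
\end{theorem}

Parabolicity, also due to \cite{HJL}, is recovered in Theorem \ref{PAR}. We do not reprove the volume doubling property, the Poincar\'e inequality or the metric classification of \cite{HJL}.

The closest precedent for the proof of Theorem \ref{PLANE} is the work of Li and Wang \cite{LW1,LW2} on manifolds and elliptic operators. They bound the growth of the determinant of the Dirichlet form from below by eigenvalues of the boundaries of balls. Lemma \ref{GAIN} is a discrete counterpart of \cite[Lemma 1]{LW2}. Our boundary is a single cycle, so its length is all that we have to know about it. The area estimate behind Theorem \ref{VOL} is a polyhedral version of the classical bound for parallel sets (see \cite{F,Ha}). The angle computation behind the number $43$ is known from \cite{DM,CC}.

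\section{Preliminaries}

We keep the standing assumptions of \cite{HJL}.

\begin{definition}
A semiplanar graph $G=(V,E,F)$ is a connected simple graph embedded in a connected surface without boundary, which it divides into faces that are closed disks bounded by cycles. We require $3\leq d_x<\infty$ for all vertices and $3\leq\deg(\sigma)<\infty$ for all faces.
\end{definition}

On a finite graph all superharmonic functions are constant, so we assume that $G$ is infinite. Making every face a regular Euclidean polygon with unit sides gives the polygonal surface $S(G)$. We denote its length metric by $d^S$; clearly $d^S\leq d^G$ on $V$.

Besides the Jordan curve theorem, we quote three textbook facts.
\begin{enumerate}
\item[(F1)] In a complete, locally compact length space, any two points at finite distance are joined by a shortest path \cite[Section 2.5]{BBI}.
\item[(F2)] Every face of a finite $2$-connected plane graph is bounded by a cycle \cite[Section 4.2]{Di}.
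\item[(F3)] A simply connected noncompact surface without boundary is homeomorphic to $\mathbb R^2$ \cite[Chapter I]{AS}.
\end{enumerate}

A regular $n$-gon has angles $\pi-2\pi/n\geq\pi/3$. Hence the total angle at a vertex $x$ is $\Sigma_x=2\pi(1-\Phi(x))\geq\pi d_x/3$. In particular, $\Sec(G)\geq0$ implies
\begin{equation}\label{DEG}
\Sigma_x\leq2\pi,\qquad d_x\leq6.
\end{equation}
The open ball $U_x\subset S(G)$ of radius $1/2$ about a vertex $x$ consists of one circular sector in each face at $x$. These balls are pairwise disjoint, and
\begin{equation}\label{UX}
\Area(U_x)=\frac{\Sigma_x}{8}\geq\frac{\pi}{24}\,d_x.
\end{equation}

\begin{lemma}\label{GEO}
Any two points of $S(G)$ are joined by a shortest path.
\end{lemma}

\begin{proof}
By (F1), it is enough to show that the open ball of radius $1/8$ about any point $z$ lies in finitely many faces. If $z$ is within $1/4$ of a vertex $x$, the ball lies in $U_x$. Otherwise a path of length less than $1/8$ from $z$ keeps distance at least $1/8$ from all vertices. Two points with this property on different edges of a face are at least $1/8$ apart in that face, since its angles are at least $\pi/3$. So the path meets at most one edge, and it stays in a face containing $z$ and the faces adjacent to it.
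\end{proof}

Let $\sigma$ be a face of degree $n$. For a vertex $x\in\sigma$, let $\theta_x=\Sigma_x-(\pi-2\pi/n)$ be the angle at $x$ outside $\sigma$. Put
$$\omega(\sigma)=\sum_{x\in\sigma}\max\{\theta_x-\pi,0\}.$$

\begin{lemma}\label{ANG}
If $\Sec(G)\geq0$, then $\omega(\sigma)\leq2\pi$. If moreover $n\geq43$, then $\omega(\sigma)=0$.
\end{lemma}

\begin{proof}
By \eqref{DEG}, $\theta_x-\pi\leq2\pi/n$, which gives the first claim. For the second, it suffices to check that $\theta_x>\pi$ implies $\theta_x-\pi\geq2\pi/42$. Now $\theta_x$ is a sum of $d_x-1\geq2$ angles of regular polygons. A sum of three or more such angles which exceeds $\pi$ is at least $\pi/3+\pi/3+\pi/2=\pi+\pi/6$. For two polygons of degrees $a\leq b$,
$$\theta_x-\pi=2\pi\Big(\frac12-\frac1a-\frac1b\Big).$$
If the bracket is positive, it is at least $1/42$ for $a=3$, at least $1/20$ for $a=4$, and at least $1/10$ for $a\geq5$.
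\end{proof}

\section{Volume Growth of Semiplanar Graphs with Nonnegative Curvature}

In this section we deduce Theorem \ref{VOL} from an estimate for the area around a face.

\begin{lemma}\label{AREA}
Suppose $\Sec(G)\geq0$. Let $\sigma$ be a face of degree $n$, and let $\rho=d^S(\cdot,\sigma)$. Then for $0\leq s<t$,
\begin{equation}\label{AREA1}
\Area\{s<\rho\leq t\}\leq n(t-s)+\frac{\omega(\sigma)}2(t^2-s^2).
\end{equation}
\end{lemma}

\begin{proof}
Call a vertex singular if $\Sigma_x<2\pi$. By \eqref{DEG}, $S(G)$ is locally Euclidean at all other points. Let $z\notin\sigma\cup V$, and let $\gamma$ be a shortest path from $\sigma$ to $z$, starting at $q\in\partial\sigma$.

After $q$, the path meets no singular vertex: one of its two angles there would be less than $\pi$, and cutting that corner would shorten it. Thus $\gamma$ is straight. At $q$, it makes an angle of at least $\pi/2$, measured outside $\sigma$, with each of the two directions of $\partial\sigma$. Otherwise a perpendicular dropped to $\partial\sigma$ from a nearby point of $\gamma$ would shorten it. So either $\gamma$ leaves an interior point of an edge perpendicularly, or it leaves a vertex $x$ with $\theta_x\geq\pi$ in a fixed interval of directions of length $\theta_x-\pi$.

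Let $P$ be the disjoint union of an open Euclidean half-strip of width one for each edge of $\sigma$, and an open infinite sector of angle $\theta_x-\pi$ for each vertex of $\sigma$ with $\theta_x>\pi$. Let $h$ be the distance to the base in a half-strip, and to the apex in a sector. A point of $P$ specifies a starting point and a direction as above, together with a length $h$. Map it to the endpoint of the straight path with these data, provided that this path meets no singular vertex after its start. Unfolding the surface along the path shows that this map is a local isometry on an open subset of $P$. Hence it does not increase area.

By the second paragraph, the image of $\{s<h\leq t\}$ covers $\{s<\rho\leq t\}$, except for vertices and finitely many straight paths. The right side of \eqref{AREA1} is the area of $\{s<h\leq t\}$ in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VOL}]
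Take any face $\sigma$, of degree $n$, and choose $p$ among its vertices. For $x\in B_R$ we have $\rho\leq R+1$ on $U_x$. By \eqref{UX} and \eqref{AREA1},
$$\frac\pi{24}|B_R|\leq\Area(\sigma)+n(R+1)+\frac{\omega(\sigma)}2(R+1)^2.$$
Hence $\alpha(G)\leq12\,\omega(\sigma)/\pi\leq24$ by Lemma \ref{ANG}.

If $43\leq D\leq\infty$, choose $\sigma$ with $n\geq43$. Then $\omega(\sigma)=0$, so $\alpha(G)=0$. Let $\tau$ be another face, of degree $m$, and put $s=\min_\tau\rho$. The interior of $\tau$ lies in $\{s<\rho\leq s+m\}$, so \eqref{AREA1} gives
$$\frac m4\cot\frac\pi m=\Area(\tau)\leq nm.$$
This bounds $m$ in terms of $n$, and $D<\infty$ follows.
\end{proof}

\section{Separating Cycles and Energy Growth}

In this section $G$ is as in Theorem \ref{PLANE}, and we identify $S(G)$ topologically with the plane. For a set $E'$ of edges, write
$$\En(u;E')=\sum_{xy\in E'}(u(x)-u(y))^2.$$
For an integer $j\geq0$, let $E_j$ be the set of edges with both ends in $B_{jD}$, and put
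$$A_j(u)=\En(u;E_j),\qquad m_j=\sharp(E_{j+1}\setminus E_j)\geq1.$$

\begin{lemma}\label{GAIN}
For all integers $j\geq0$ and $k\geq1$, there is a set $Z$ of at most $k$ vertices such that every harmonic function $u$ which is constant on $Z$ satisfies
\begin{equation}\label{GAIN1}
A_{j+1}(u)\geq\Big(1+\frac k{m_j}\Big)A_j(u).
\end{equation}
\end{lemma}

The set $Z$ will lie on the following cycle.

\begin{lemma}\label{CYC}
For every integer $R\geq0$, there is a cycle $\Gamma$ of $G$ which encloses $B_R$ and has all its vertices in $B_{R+D-1}\setminus B_R$.
\end{lemma}

\begin{proof}
Consider the finitely many faces with a vertex in $B_R$, and let $Y$ be the union of their boundary cycles. The vertices of $Y$ lie in $B_{R+D-1}$. Since $B_R$ is connected and consecutive faces around a vertex share an edge, the cycles can be listed so that each one after the first shares an edge with an earlier one. Thus $Y$ is $2$-connected. By (F2), its unbounded face is the exterior of a cycle $\Gamma\subset Y$. This exterior misses the chosen faces, and they cover a neighborhood of each vertex of $B_R$. So $B_R$ lies strictly inside $\Gamma$.
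\end{proof}

\begin{proof}[Proof of Lemma \ref{GAIN}]
Take $\Gamma$ from Lemma \ref{CYC} with $R=jD$. Let $\Omega\supset B_{jD}$ be the finite set of vertices on or inside $\Gamma$. Let $\partial\Omega$ be the set of edges $xy$ with $x\in\Omega$ and $y\notin\Omega$. For such an edge, $x$ lies on $\Gamma$ by the Jordan curve theorem, and each $x\in\Gamma$ belongs to at most $d_x-2\leq4$ of them. Hence $\partial\Omega$ and the edge set of $\Gamma$ are disjoint subsets of $E_{j+1}\setminus E_j$.

Put $\ell=m_j/k$. As $\Gamma$ has at most $m_j$ vertices, we can partition them into at most $k$ paths along $\Gamma$, each with at most $\lceil\ell\rceil$ vertices and therefore at most $\ell$ edges. Let $Z$ consist of the first vertices of these paths. After subtracting a constant, we may assume $u=0$ on $Z$. Each path $I$ has at most $\ell$ further vertices, and at each of them $u(x)^2\leq\ell\,\En(u;I)$ by the Cauchy--Schwarz inequality. Therefore
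\begin{equation}\label{PATH}
\sum_{x\in\Gamma}u(x)^2\leq\ell^2\,\En(u;\Gamma).
\end{equation}

Summation by parts in $\sum_{x\in\Omega}d_xu(x)Lu(x)=0$ shows that the energy of $u$ on the edges with both ends in $\Omega$ equals $\sum_{xy\in\partial\Omega}u(x)(u(y)-u(x))$. These edges include $E_j$. By the Cauchy--Schwarz inequality and \eqref{PATH},
\begin{align*}
A_j(u)&\leq\sum_{xy\in\partial\Omega}u(x)(u(y)-u(x))
\leq2\ell\,\En(u;\Gamma)^{1/2}\,\En(u;\partial\Omega)^{1/2}\\
&\leq\ell\big(\En(u;\Gamma)+\En(u;\partial\Omega)\big)
\leq\ell\big(A_{j+1}(u)-A_j(u)\big).
\end{align*}
This is \eqref{GAIN1}.
\end{proof}

\section{Harmonic Functions on Semiplanar Graphs with Nonnegative Curvature}

In this section we draw the analytic conclusions. We begin with parabolicity, which is not needed for the dimension estimate. Its deduction from quadratic growth is standard (see \cite{W}) and is included for the reader's convenience.

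\begin{theorem}\label{PAR}
If $\Sec(G)\geq0$, then every function $u>0$ with $Lu\leq0$ is constant.
\end{theorem}

\begin{proof}
For finitely supported $\phi$, expanding the squares gives
\begin{equation}\label{GS}
\En(\phi;E)-\sum_{xy\in E}u(x)u(y)\Big(\frac{\phi(x)}{u(x)}-\frac{\phi(y)}{u(y)}\Big)^2
=-\sum_{x\in V}\frac{\phi(x)^2}{u(x)}\,d_xLu(x)\geq0.
\end{equation}
Let $\phi_i$ equal $1$ on $B_{2^i}$, vanish where $d^G(p,\cdot)\geq2^{i+1}$, and be linear in $d^G(p,\cdot)$ in between. The energies $\En(\phi_i;E)\leq4^{-i}|B_{2^{i+1}}|$ are bounded by Theorem \ref{VOL}, and no edge contributes to two of them. So $\phi=\frac1s\sum_{i=s+1}^{2s}\phi_i$ has energy $O(1/s)$ and equals $1$ on $B_{2^s}$. Letting $s\to\infty$ in \eqref{GS} gives $u(x)=u(y)$ for every edge $xy$.
\end{proof}

Next we estimate the dimension by comparing two bounds for the determinant of $A_j$.

\begin{proof}[Proof of Theorem \ref{PLANE}]
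Let $K$ be a subspace of $\{u\in H^d(G):u(p)=0\}$ of finite dimension $N\geq1$, and let $a>\alpha(G)$. It suffices to show that $N\leq12aD^2(d+1)$.

The null spaces of the quadratic forms $A_j$ on $K$ decrease with $j$ and have trivial intersection. Hence $A_j$ is positive definite on $K$ for large $j$, and we consider only such $j$. Let $\delta_j>0$ be its determinant in a fixed basis of $K$. Since $\sharp E_j=O(j^2)$, the matrix entries are $O(j^{2d+2})$, so
\begin{equation}\label{UP}
\log\delta_j\leq N(2d+2)\log j+O(1).
\end{equation}

Apply Lemma \ref{GAIN} with $k=\lceil N/2\rceil$. Being constant on $Z$ imposes at most $k-1$ linear conditions, so \eqref{GAIN1} holds on a subspace of $K$ of dimension at least $N/2$. All eigenvalues of $A_{j+1}$ relative to $A_j$ are at least $1$. By the min-max principle, at least $N/2$ of them are at least $1+N/(2m_j)$. Their product is $\delta_{j+1}/\delta_j$, so the inequality $\log(1+t)\geq t/(1+t)$ gives
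\begin{equation}\label{STEP}
\log\frac{\delta_{j+1}}{\delta_j}\geq\frac N2\log\Big(1+\frac N{2m_j}\Big)\geq\frac{N^2}{2(2m_j+N)}.
\end{equation}
For all large $J$,
$$\sum_{j=J}^{2J-1}(2m_j+N)\leq|B_{2JD}|+NJ\leq4aD^2J^2.$$
We sum \eqref{STEP} over $J\leq j<2J$ and use the Cauchy--Schwarz inequality:
$$\log\frac{\delta_{2J}}{\delta_J}\geq\frac{N^2}2\cdot\frac{J^2}{4aD^2J^2}=\frac{N^2}{8aD^2}.$$
Iterating along $J,2J,4J,\dots$ and comparing with \eqref{UP}, we find
$$\frac{N^2}{8aD^2}\leq N(2d+2)\log2.$$
Since $16\log2<12$, this is the required bound.
\end{proof}

It remains to pass from the plane to an arbitrary surface.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Lift the vertices, edges and faces of $G$ to the universal cover of $S(G)$. The faces are closed disks, so they lift homeomorphically. We obtain an infinite semiplanar graph $\widetilde G$ with $\Sec(\widetilde G)\geq0$ and the same $D$. Its surface is a plane by (F3).

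The projection $\widetilde G\to G$ is onto, does not increase distances, and maps the neighbors of each vertex bijectively to the neighbors of its image. Composition with it therefore embeds $H^d(G)$ in $H^d(\widetilde G)$. By \eqref{DEG} and Theorem \ref{VOL}, the graph $\widetilde G$ satisfies the hypotheses of Theorem \ref{PLANE}. Hence
$$1\leq\dim H^d(G)\leq1+12\,\alpha(\widetilde G)D^2(d+1).$$
If $D\geq43$, then $\alpha(\widetilde G)=0$ and the dimension is $1$. If $D\leq42$, the dimension is at most $1+12\cdot24\cdot42^2(d+1)$. For $d\geq1$ this is at most $Cd$ with $C=2\cdot10^6$.
\end{proof}

\end{document}
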